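# Short proofs of the Mattheus–Pavese–Storme bounds for polarity graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mattheus, Pavese and Storme solved a problem of Mubayi and Williford by showing that, for even $q$, the Erdős–Rényi polarity graph $ER_q$ has a triangle-free induced subgraph on $q(q+1)/2$ non-absolute points. We prove this in a few lines, by taking the points $(1,x,y)$ with $xy$ in an additive subgroup of index two that avoids $1$. We also give short direct proofs of their three lower bounds on the independence number of $ER_q$. One of these bounds comes out slightly stronger.

## 1. Introduction

For a prime power $q$, define a symmetric bilinear form on $\mathbb F_q^3$ by
$$
\beta(X,Y)=\begin{cases}X_1Y_1+X_2Y_3+X_3Y_2 & (q\text{ even}),\\ X_1Y_3+X_3Y_1-2X_2Y_2 & (q\text{ odd}).\end{cases}
$$
These are the forms used in [MPS]. The vertices of $ER_q$ are the points of $\mathrm{PG}(2,q)$, and distinct points $X,Y$ are adjacent when $\beta(X,Y)=0$. A point $X$ is *absolute* if $\beta(X,X)=0$.

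The hypergraph $\mathcal H_q$ of Lazebnik and Verstraëte [LV] has the non-absolute points as vertices and the triangles of $ER_q$ as edges. Its independence number $\alpha(\mathcal H_q)$ is the largest size of a triangle-free set of non-absolute points.

We prove all four results announced in the introduction of [MPS].

**Theorem 1.** *If $q$ is even, then $ER_q$ has a triangle-free induced subgraph on $q(q+1)/2$ non-absolute points.*

**Theorem 2.**

- **(a)** *If $q$ is an odd power of $2$, then $\alpha(ER_q)\ge (q-1)\sqrt{q/2}+2$.*
- **(b)** *If $q=r^2$ with $r\equiv1\pmod 4$, then $\alpha(ER_q)\ge \frac12(q^{3/2}+3q)+1$.*
- **(c)** *If $q=r^2$ with $r\equiv3\pmod 4$, then $\alpha(ER_q)\ge \frac12(q^{3/2}-\sqrt q)+q+1$.*

### Previous work

Mubayi and Williford [MW] proved that $\alpha(ER_q)=\Theta(q^{3/2})$ and that $\alpha(\mathcal H_q)\le q^2/2+q^{3/2}+O(q)$. For odd $q$, a construction of Parsons [P] matches the latter bound asymptotically. Open Problem 3 of [MW] asks for such a construction when $q$ is even.

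Mattheus, Pavese and Storme [MPS] answered this with Theorem 1. Their proof uses a pencil of conics, a cyclic collineation group, dual conics, and a two-case calculation with the trace criterion for quadratic equations. Mattheus and Pavese [MP2] later gave a different construction, valid in all dimensions. In the plane it has $q^2/2$ points, so it does not give Theorem 1. I know of no proof of the full statement other than the original one.

Parts (b) and (c) of Theorem 2 are also due to [MPS], as is (a) with the bound $q^{3/2}/\sqrt2-q+\sqrt{q/2}$. These are the best bounds I know to be stated in the literature for these $q$.

### What is new

- **Theorem 1** follows from one identity, applied to a different set. The proof uses no conics, group actions, traces or case distinctions. It includes $q=2$, where the nonzero element of trace zero required in [MPS] does not exist.
- **Theorem 2(a)** uses hyperbolas $xy=a$ in place of Denniston arcs. Independence reduces to $\mathrm{Tr}(z^2+z)=0$, and the result exceeds the bound stated in [MPS] by $q-\sqrt{2q}+2$.
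- **Theorem 2(b),(c)** use the sets of [MPS], parametrized so that they can be counted and checked directly. This removes all orbit and stabilizer computations, including the classification of $\mathrm{PGL}(2,r)$-orbits. It also removes the theory of internal and external points.

Some ingredients are borrowed. Mattheus and Pavese [MP1] used an index-two subgroup avoiding $1$ to exclude a three-term relation in the unitary polarity graph. Isotropic subspaces of the trace form are used in [MPS], as is the minimal polynomial of a nonsquare. Parabolic coordinates like those in our proof of (b) appear in [PTT].

The proofs in Sections 2–4 use only linear algebra and basic facts about finite fields. Section 5 contains complements that are not needed for either theorem.

## 2. Proof of Theorem 1

Let $q$ be even. Since $\beta(X,X)=X_1^2$, the non-absolute points are the points $(1,x,y)$. Identify them with the vectors $(x,y)\in\mathbb F_q^2$. Then $u=(x,y)$ and $v=(x',y')$ are adjacent exactly when their determinant satisfies
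$$
[u,v]:=xy'+x'y=1. \tag{1}
$$
In that case $u,v$ form a basis, and $au+bv$ is adjacent to both exactly when $a=b=1$. So every triangle has the form $\{u,v,u+v\}$. The coordinate products of its three vertices have sum
$$
xy+x'y'+(x+x')(y+y')=xy'+x'y=1 .
$$
Let $A$ be an additive subgroup of $\mathbb F_q$ of index $2$ with $1\notin A$. Three elements of $A$ cannot sum to $1$, so
$$
S=\{(x,y): xy\in A\}
$$
contains no triangle. There are $q$ choices of $y$ when $x=0$, and $q/2$ choices for each $x\neq0$. Hence $|S|=q+(q-1)q/2=q(q+1)/2$. ∎

## 3. Proof of Theorem 2(a)

Let $q=2^n$ with $n$ odd, and let $\mathrm{Tr}:\mathbb F_q\to\mathbb F_2$ be the trace. It is additive, $\mathrm{Tr}(z^2)=\mathrm{Tr}(z)$, and $\mathrm{Tr}(1)=1$.

Let $W$ be a maximal $\mathbb F_2$-subspace of $\mathbb F_q$ such that $\mathrm{Tr}(st)=0$ for all $s,t\in W$. By maximality, $W$ contains every $z$ with $\mathrm{Tr}(z)=0$ and $\mathrm{Tr}(zW)=\{0\}$. These are $1+\dim W$ linear conditions on $z$. Therefore $\dim W\ge n-1-\dim W$, that is, $|W|\ge\sqrt{q/2}$.

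Put $B=1+W$. Since $\mathrm{Tr}(s)=\mathrm{Tr}(s^2)=0$ for $s\in W$, we have
$$
\mathrm{Tr}(ab)=1\qquad\text{for all }a,b\in B. \tag{2}
$$
In particular $0\notin B$, so the set $I=\{(1,x,y):xy\in B\}$ has $(q-1)|W|$ points.

Suppose that $(1,x,y),(1,x',y')\in I$ are adjacent, and put $z=xy'$. By (1), $x'y=z+1$. Then $(xy)(x'y')=z^2+z$ has trace $0$, contradicting (2). So $I$ is independent.

The points $(0,1,0)$ and $(0,0,1)$ are not adjacent to each other, and they have no neighbours in $I$ because $xy\ne0$ on $I$. Adding them gives the bound. ∎

## 4. Proof of Theorem 2(b),(c)

Let $q=r^2$ be odd and fix a nonsquare $w\in\mathbb F_q$. Every element of $\mathbb F_r$, including $-1$, is a square in $\mathbb F_q$. In particular $w\notin\mathbb F_r$. We use Euler's criterion: in a field of odd order $m$, an element $z$ is a nonzero square if and only if $z^{(m-1)/2}=1$.

### Part (b): $r\equiv1\pmod4$

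Let $T$ be the subgroup of $\mathbb F_q^*$ of order $k=(r+1)/2$. Since $(q-1)/2=k(r-1)$, its elements are squares. If $s,t\in T$, then $s+t\neq0$ because $k$ is odd. Moreover
$$
(s+t)^r=s^{-1}+t^{-1}=\frac{s+t}{st},\qquad\text{so}\qquad (s+t)^{k(r-1)}=(st)^{-k}=1 .
$$
Hence, for $s,t\in T\cup\{0\}$, the sum $s+t$ is a nonzero square unless $s=t=0$.

Take the $q(k+1)$ points $(1,x,x^2-wt)$ with $x\in\mathbb F_q$ and $t\in T\cup\{0\}$. For two such points,
$$
\beta\big((1,x,x^2-ws),\,(1,y,y^2-wt)\big)=(x-y)^2-w(s+t).
$$
As $w$ is a nonsquare, this vanishes only if $s=t=0$ and $x=y$. So the points form an independent set. None is adjacent to $(0,0,1)$, and adding that point gives $q(r+3)/2+1$ points. ∎

### Part (c): $r\equiv3\pmod4$

Let $\Sigma$ be the set of nonzero squares of $\mathbb F_r$. Since $-1\notin\Sigma$, a sum of two squares of $\mathbb F_r$ is zero only if both are zero. We have
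$$
w^2=\tau w+\nu,\qquad\text{where }\ \tau=w+w^r\in\mathbb F_r,\quad \nu=-w^{r+1}\in\mathbb F_r .
$$
Here $\nu\in\Sigma$, because $\nu^{(r-1)/2}=-w^{(q-1)/2}=1$.

Let $C$ consist of the $q+1$ vectors $(0,0,1)$ and $(1,t,t^2)$, $t\in\mathbb F_q$. Let $C_0$ consist of the $r+1$ of them with entries in $\mathbb F_r$. On two distinct vectors of $C$, the value of $\beta$ is $1$ or $(s-t)^2$ with $s\neq t$. Thus:

$(*)$ For $e,f\in C$, the value $\beta(e,f)$ is a square, and it is zero exactly when $e=f$. For $e,f\in C_0$, it is a square of $\mathbb F_r$.

We claim that $C$, together with the vectors
$$
p=e+wcf\qquad(e,f\in C_0,\ e\ne f,\ c\in\Sigma),
$$
represents an independent set of $q+1+(r+1)r(r-1)/2$ points. This is the required number.

*The points are distinct.* Raising coordinates to the $r$-th power sends the point $p$ to the different point $e+w^rcf$. These two points span the line through $e$ and $f$. That line meets $C$ only in $e$ and $f$, since $\beta(xe+yf,xe+yf)=2xy\,\beta(e,f)$. So the point $p$ lies outside $C$ and determines $\{e,f\}$. If $p$ were proportional to $f+wc'e$ with $c'\in\Sigma$, then $w^2=1/(cc')\in\Sigma$, forcing $w\in\mathbb F_r$. So the point also determines the order of $e,f$, and hence $c$.

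*The points are pairwise non-adjacent.* By $(*)$, $C$ is independent. For $g\in C$,
$$
\beta(g,p)=\beta(g,e)+wc\,\beta(g,f).
$$
Since $-wc$ is a nonsquare, $(*)$ shows that this vanishes only if $e=g=f$, which is excluded.

Finally, for $p'=e'+wc'f'$ put
$$
a=\beta(e,e'),\quad b=c'\beta(e,f'),\quad b'=c\,\beta(f,e'),\quad d=cc'\beta(f,f').
$$
All four are squares of $\mathbb F_r$, and
$$
\beta(p,p')=a+(b+b')w+dw^2=(a+\nu d)+(b+b'+\tau d)\,w .
$$
Suppose this is zero. Then $a+\nu d=0$, so $a=d=0$. Next $b+b'=0$, so $b=0$. But $a=b=0$ means $e'=e=f'$, which is excluded. ∎

## 5. Complements for even $q$

We briefly recover the other conclusions that [MPS] draw for even $q$. By Section 2, each nonzero $u\in\mathbb F_q^2$ has exactly $q$ non-absolute neighbours, and they form $q/2$ adjacent pairs $\{v,u+v\}$. The vector $0$ has no non-absolute neighbour.

**The asymptotic value of $\alpha(\mathcal H_q)$.** For completeness we include the standard eigenvalue upper bound, following [MW, LT, MP1]. Let $M$ be the adjacency matrix of $ER_q$ with a $1$ on the diagonal at each absolute point. Its order is
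$$
m=q^2+q+1=(q+\sqrt q+1)(q-\sqrt q+1).
$$
Its row sums are $q+1$. Since two lines meet in one point, $M^2=qI+J$, where $J$ is the all-ones matrix. So the eigenvalues of $M$ on the orthogonal complement of the all-ones vector are $\pm\sqrt q$.

Let $\chi$ be the indicator vector of a triangle-free set of $s>0$ non-absolute points. Each point of the set has at most $q/2$ neighbours in it, so
$$
\frac{qs}2\ \ge\ \chi^{\mathsf T}M\chi\ \ge\ (q+1)\frac{s^2}m-\sqrt q\Big(s-\frac{s^2}m\Big).
$$
Hence $s\le(q/2+\sqrt q)(q-\sqrt q+1)$. With Theorem 1, this gives $\alpha(\mathcal H_q)=q^2/2+O(q^{3/2})$.

**The regular graph of girth at least five.** Choose $\theta\in\mathbb F_{q^2}$ with $\theta+\theta^q=1$, and identify $(x,y)$ with $x+y\theta$. Then $[u,v]=uv^q+u^qv$. So the norm $N(u)=u^{q+1}$ satisfies the same identity as the product $xy$:
$$
N(u)+N(v)+N(u+v)=[u,v].
$$
For $q\ge4$, let $A'$ be an additive subgroup of $\mathbb F_q$ of index $2$ that contains $1$, and put $S'=\{u:N(u)\notin A'\}$. The norm takes each nonzero value $q+1$ times, so $|S'|=q(q+1)/2$.

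By the identity, every triangle has $0$ or $2$ vertices in $S'$. Since $0\notin S'$, the induced graph is $q/2$-regular and triangle-free. Its girth is at least $5$, because $ER_q$ has no $4$-cycle. Multiplication by the elements of norm $1$ gives a cyclic group of automorphisms of order $q+1$. This is the graph constructed in [MPS].

**The Denniston arc.** With $W$ as in Section 3, the set $\{u:N(u)\in W\}$ is the Denniston arc used in [MPS]. It is independent: if $[u,v]=1$, then $z=uv^q$ satisfies $z^q=z+1$. Hence $N(u)N(v)=z+z^2$, whose trace from $\mathbb F_q$ to $\mathbb F_2$ telescopes to $z+z^q=1$. So $N(u)$ and $N(v)$ cannot both lie in $W$.

## References

[LT] J. Loucks and C. Timmons, *Triangle-free induced subgraphs of polarity graphs*, arXiv:1703.06347.

[LV] F. Lazebnik and J. Verstraëte, *On hypergraphs of girth five*, Electron. J. Combin. 10 (2003), R25.

[MP1] S. Mattheus and F. Pavese, *Triangle-free induced subgraphs of the unitary polarity graph*, arXiv:1710.09131.

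[MP2] S. Mattheus and F. Pavese, *A clique-free pseudorandom subgraph of the pseudo polarity graph*, arXiv:2105.03755.

[MPS] S. Mattheus, F. Pavese and L. Storme, *On the independence number of graphs related to a polarity*, arXiv:1704.00487.

[MW] D. Mubayi and J. Williford, *On the independence number of the Erdős–Rényi and projective norm graphs and a related hypergraph*, J. Graph Theory 56 (2007), 113–127.

[P] T. D. Parsons, *Graphs from projective planes*, Aequationes Math. 14 (1976), 167–189.

[PTT] X. Peng, M. Tait and C. Timmons, *On the chromatic number of the Erdős–Rényi orthogonal polarity graph*, arXiv:1408.4065.
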